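\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}

\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{Traces of sets beyond the linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,s)$ be the largest $m$ such that every family of $m$ subsets of $[n]$ has a trace of size at least $m-s$ on some $(n-1)$-set, and let $m(s)=\lim_{n}m(n,s)/n$. The value of $m(2^{d-1}-c)$ was known for $1\le c<d$, and for $c=d$ when $d=5$ or $d\ge50$. We settle the case $c=d$ for all $d\ge 6$. For large $d$ and every $1\le c\le 2^{\sqrt d/60}$, we show that
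\[
m(2^{d-1}-c)=\frac{2^d-c-\gamma(d,c)}{d},
\]
where $2\gamma(d,c)$ is an integer given by an extremal problem on $d$ points. We also answer a duality question of Li, Ma and Rong, up to a constant factor in its range, which gives exact values with $c$ as large as $3\cdot2^{d/2-1}$. Finally, we determine $m(s)$ for every $s$ up to an error $O(s/\log^3s)$.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{trace} of a family $\F\subseteq2^{[n]}$ on a set $T$ is $\F_{|T}=\{F\cap T:F\in\F\}$. The relation $(n,m)\to(a,b)$ means that each family of at least $m$ subsets of $[n]$ has a trace of size at least $b$ on some $a$-set. Let $m(n,s)$ be the largest $m$ with $(n,m)\to(n-1,m-s)$, and let $m(s)=\lim_{n\to\infty}m(n,s)/n$.

A family is \emph{hereditary} if it is closed under taking subsets. The \emph{degree} of a vertex is the number of members containing it. All logarithms are to base $2$.

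\subsection{Background}
The problem of finding $m(s)$ is due to F\"uredi and Pach \cite{FP}; see also \cite[Problem 3.8]{FT} and the survey \cite{survey}. Let $b(u)$ be the number of ones in the binary expansion of $u$, and put
\[
W(j)=\sum_{u=0}^{j-1}\frac1{b(u)+1}.
\]
Frankl \cite{F} proved that $m(s)\ge W(s+1)$ and deduced the value of $m(2^{d-1}-1)$. Frankl and Watanabe \cite{FW} found $m(2^{d-1}-2)$ and $m(2^{d-1})$. Piga and Sch\"ulke \cite{PS} found $m(2^{d-1}-c)$ for $1\le c\le d/4$. The strongest results so far come from two independent papers.

\begin{theorem}[Li, Ma and Rong \cite{LMR}; Reiher and Sch\"ulke \cite{RS}]\label{thm:known}
If $1\le c\le d-1$, then $m(2^{d-1}-c)=(2^d-c)/d$. If $d=5$ or $d\ge50$, then $m(2^{d-1}-d)=(2^d-d-\frac12)/d$.
\end{theorem}

The first assertion is proved in \cite{LMR} for $d\ge50$ and in \cite{RS} for all $d$. The second is proved in \cite{LMR}, and for $d=5$ also in \cite{RS}. Li, Ma and Rong asked whether $50$ can be lowered to $6$.

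They also proposed a way to reach values $c>d$. A hereditary family $\F\subseteq2^{[d]}$ is \emph{$(d,s)$-extremal} if it has $d\,m(s)+1$ members and all degrees exceed $s$. Its \emph{dual} is
\[
\F^*=2^{[d]}\setminus\{[d]\setminus F:F\in\F\}.
\]

\begin{question}[{\cite[Question 6.3]{LMR}}]\label{q}
Suppose that $d\,m(s)+1\le2^{d-3}$ and $s+1\le2^{d/2-1}$. Is the dual of every $(d,s)$-extremal family $(d,\,2^{d-1}+s-d\,m(s)-1)$-extremal?
\end{question}

They left this open even for $s=0$ and $s=1$, which correspond to $c=d+1$ and $c=3d/2$.

\subsection{Our results}
We first remove the hypothesis $d\ge50$.

\begin{theorem}\label{thm:small}
If $d\ge6$ and $2d\mid n$, then $m(n,2^{d-1}-d)=\frac{2^d-d-1/2}{d}\,n$.
\end{theorem}

So this formula holds for all $d\ge5$. It fails for $d=4$, since $m(4)=17/6$ (see the table in \cite{RS}).

Our main result extends the range of $c$ from $d$ to $2^{\Omega(\sqrt d)}$.

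\begin{definition}\label{def:gamma}
Let $j$ be the largest integer such that some hereditary family on $[d]$ has $c-1+j$ members and minimum degree at least $j$. Put $\gamma(d,c)=j+\frac12$ if some hereditary family on $[d]$ has $c+j$ members, one vertex of degree $j$, and all other degrees at least $j+1$. Otherwise put $\gamma(d,c)=j$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $d$ be sufficiently large and $1\le c\le2^{\sqrt d/60}$. If $2d\mid n$, then
\[
m(n,2^{d-1}-c)=\frac{2^d-c-\gamma(d,c)}d\,n .
\]
In particular, $m(2^{d-1}-c)=(2^d-c-\gamma(d,c))/d$.
\end{theorem}

The integer $j$ is the largest one with $m(d,j-1)\le c+j-2$. Thus the problem for $s=2^{d-1}-c$ is solved by the same problem on only $d$ points, with a parameter smaller than $c$. The first values are as follows.

\begin{corollary}\label{cor:table}
For large $d$ we have $m(2^{d-1}-c)=(2^d-c-\gamma)/d$, where
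\[
\begin{array}{c|c|c|c|c|c|c}
c&[1,d-1]&d&\left(d,\frac{3d-1}2\right)&\frac{3d-1}2&\left[\frac{3d}2,2d-2\right]&\left[2d-1,\frac{7(d-1)}3\right)\\[2pt]\hline
\gamma&0&1/2&1&3/2&2&3
\end{array}
\]
\end{corollary}

Next we answer Question~\ref{q}, losing only a constant factor in the range of $s$.

\begin{theorem}\label{thm:dual}
There are absolute constants $\eps>0$ and $d_0$ such that Question~\ref{q} has a positive answer in each of the following cases:
\begin{itemize}
\item[(i)] $s+1\le\eps2^{d/2}$;
\item[(ii)] $d\ge d_0$, and $s+1\le2^{d/2-1}$ is a power of two.
\end{itemize}
\end{theorem}

A disjoint union of $d/e$ copies of $2^{[e]}$ is $(d,2^{e-1}-1)$-extremal. This gives explicit values with $c$ up to $3\cdot2^{d/2-1}$.

\begin{corollary}
Let $d\ge d_0$, let $e<d$ be a divisor of $d$, and let $c=\frac de(2^e-1)-2^{e-1}+2$. Then
\[
m(2^{d-1}-c)=\frac{2^d-2}d-\frac{2^e-1}e .
\]
\end{corollary}

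The proof of Theorem~\ref{thm:dual} relies on the following estimate, which holds for every $s$. Since $W(s+1)$ has order $s/\log s$, it shows that Frankl's bound has relative error $O(1/\log^2s)$.

\begin{theorem}\label{thm:asym}
For all $s\ge0$,
\[
0\le m(s)-W(s+1)=O\!\left(\frac{s+1}{\log^3(4s+4)}\right).
\]
\end{theorem}

We use Frankl's vertex weights \cite{F} and average them over nearly complete $d$-sets. This strategy originates in \cite{PS} and is refined in \cite{LMR,RS}; we borrow the word \emph{pile} from \cite{LMR}. We add three ingredients: a gluing construction that bounds the cost of raising individual degrees, procedures that delete many sets while lowering each degree only a little, and the stability theorem of Ellis, Keller and Lifshitz \cite{EKL}.

\medskip\noindent\textbf{Structure of the paper.}
Section 2 collects constructions and tools. Theorems~\ref{thm:small} and~\ref{thm:asym} are proved in Sections 3 and 4. Section 5 reduces lower bounds on $m(2^{d-1}-c)$ to a problem on $d$ points. From this we derive Theorem~\ref{thm:main} in Section 6 and Theorem~\ref{thm:dual} in Section 7. Section 8 describes what remains open.

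\section{Preliminaries}

\subsection{Notation and hereditary families}
We write $\deg_\F(x)$, or $\deg x$, for the degree of $x$, and $\delta(\F)$ for the minimum degree over the ground set. The \emph{link} of $x$ is $\{F\setminus\{x\}:x\in F\in\F\}$, and $N(x)$ is the union of the members containing $x$. Put $z_+=\max\{z,0\}$. A hereditary family stays hereditary when we delete a maximal member or add a minimal non-member.

By Frankl's reduction \cite{F} (see \cite[Proposition 2.2]{LMR}), for $s<2^{n-1}$ the number $m(n,s)+1$ is the least size of a hereditary $\F\subseteq2^{[n]}$ with $\delta(\F)\ge s+1$. Disjoint unions show that $m(n,s)$ is subadditive in $n$, so $m(s)=\inf_n m(n,s)/n$.

The \emph{weight} of $x$ is $\omega(x)=\sum_{x\in F\in\F}1/|F|$. The weights of a non-empty hereditary family sum to $|\F|-1$.

\begin{lemma}\label{lem:avg}
Let $\N$ be a non-empty hereditary family and let $y$ be a non-negative function on its vertices. Then some maximal member $M$ satisfies
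\[
\sum_{x\in M}y(x)\le\frac2{|\N|}\sum_xy(x)\deg x .
\]
\end{lemma}

\begin{proof}
Extend each $S\in\N$ to a maximal member $M(S)$. If $x\in M(S)$, then $S\cup\{x\}\in\N$, and this holds for exactly $2\deg x$ sets $S$. Now average over $S$.
\end{proof}

\subsection{Constructions}
If $\N\subseteq2^{[d]}$ is hereditary, then so is $\N^*$, and
\begin{equation}\label{eq:dual}
|\N^*|=2^d-|\N|,\qquad \deg_{\N^*}(x)=2^{d-1}-|\N|+\deg_\N(x).
\end{equation}

\begin{constr}\label{con}
Let $c<2^{d-1}$ and $2d\mid n$. If $|\N|=c-1+j$ and $\delta(\N)\ge j$, then $n/d$ disjoint copies of $\N^*$ show that
\[
m(n,2^{d-1}-c)\le(2^d-c-j)n/d.
\]
Suppose instead that $|\N|=c+j$, one vertex has degree $j$, and all others have larger degree. Take $n/d$ copies of $\N^*$ and add a perfect matching on the copies of the exceptional vertex. This shows that
\[
m(n,2^{d-1}-c)\le(2^d-c-j-\tfrac12)n/d.
\]
\end{constr}

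This gives the upper bound in Theorem~\ref{thm:main}. When $\N$ consists of $\emptyset$ and $d-1$ singletons, it is the construction of \cite{PS} and gives the upper bound in Theorem~\ref{thm:small}.

\begin{lemma}[Gluing]\label{lem:glue}
For every non-empty hereditary $\K\subseteq2^{[n]}$ and every $s\ge0$,
\[
n\,m(s)\le|\K|-1+\sum_{x:\,\deg x\le s}m(s-\deg x).
\]
Consequently $m(r+r'-1)\le m(r-1)+m(r'-1)$ for all $r,r'\ge1$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. For each $x$ with $r_x:=s+1-\deg x>0$, choose a hereditary family $\mathcal H_x$ on $N$ vertices with $\delta(\mathcal H_x)\ge r_x$ and at most $(m(r_x-1)+\eta)N$ non-empty members. By taking disjoint unions we may use the same $N$ for all $x$.

Take $2N$ disjoint copies of $\K$. Split the copies of $x$ into two halves and place $\mathcal H_x$ on each half. If $\{x\}\notin\K$, each copy of $x$ gains at least $r_x$ in degree. If $\{x\}\in\K$, it gains at least $r_x-1$, but $2N$ of the sets placed were already present. In this case we also add a perfect matching between the halves. All degrees now exceed $s$. Counting members and letting $\eta\to0$ proves the inequality.

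For the last assertion, let $\K$ range over families with $\delta(\K)\ge r$ and use the monotonicity of $m$.
\end{proof}

\subsection{Colexicographic order}
Let $R_u$ be the set with $\sum_{y\in R_u}2^{y-1}=u$, and let $\R(u)=\{R_0,\dots,R_{u-1}\}$. Then
\[
W(u)=\sum_{R\in\R(u)}\frac1{|R|+1},\qquad\text{and we define}\qquad\psi(u)=\sum_{R\in\R(u)}\frac1{|R|+2}.
\]

\begin{theorem}[Katona \cite{K}]\label{thm:katona}
If $f$ is non-increasing and $\mathcal H$ is a hereditary family with $u$ members, then $\sum_{H\in\mathcal H}f(|H|)\ge\sum_{R\in\R(u)}f(|R|)$.
\end{theorem}

Applied to links, this gives $\omega(x)\ge W(\deg x)$, and hence Frankl's bound $m(s)\ge W(s+1)$.

Membership of $y$ in $R_u$ is periodic in $u$, with alternating runs of length $2^{y-1}$. Therefore:
\begin{equation}\label{eq:digit}
\text{among $v$ consecutive sets $R_u$, the number containing $y$ is within $2^{y-2}$ of $v/2$.}
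\end{equation}

\begin{lemma}\label{lem:W}
Let $u\ge0$ and $v\ge1$ be integers.
\begin{itemize}
\item[(a)] $W(2^{d-1}-k)=\frac{2^d-1}d-\sum_{R\in\R(k)}\frac1{d-|R|}$ for $0\le k\le 2^{d-1}$. Also $W(2u)=W(u)+\psi(u)$, and $\psi(2^{b-1})=\frac{(b-1)2^b+1}{b(b+1)}$ for $b\ge1$.
\item[(b)] $W$ and $\psi$ are subadditive, and $W\le2\psi$.
\item[(c)] $W(v)\ge v/(1+\frac12\log v)$ and $\psi(v)\ge v/(2+\frac12\log v)$.
\item[(d)] $W(u+v)-W(u)\ge v/\log(2u+2v)$. If $u+v\le2^a$, then also $W(u+v)-W(u)\ge v/(a+2-\frac12\log v)$.
\item[(e)] $m(v-1)\le2\psi(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The last $k$ subsets of $[d-1]$ are the complements of the first $k$. Splitting $\R(2u)$ according to the element $1$ gives the second identity. The third follows from the first two.

(b) For $v\le u$, apply Theorem~\ref{thm:katona} to $\R(u)\cup\{R\cup\{y\}:R\in\R(v)\}$, where $y$ is a new vertex. The inequality $W\le2\psi$ holds term by term.

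(c) The family $\R(v)$ spans $\sum_{R\in\R(v)}|R|$ edges of the discrete cube. This is at most $\frac12v\log v$ by the edge-isoperimetric inequality. Now use Jensen's inequality.

(d) The first bound holds because $|R_w|\le\log(w+1)$. For the second, apply \eqref{eq:digit} to the elements $y\le b:=\lfloor\log v\rfloor$. The sets $R_u,\dots,R_{u+v-1}$ have average size at most $\frac b2+\frac12+(a-b)\le a+1-\frac12\log v$, and Jensen's inequality applies.

(e) The case $v=1$ is clear. Let $2^{b-1}<v\le2^b$ with $b\ge1$. Deleting $2^b-v$ maximal members, one at a time, from $2^{[b+1]}$ leaves minimum degree at least $v$. Hence
\[
m(v-1)\le\frac{3\cdot2^{b-1}-1}{b+1}+\frac{v-2^{b-1}}{b+1}\le2\psi(2^{b-1})+\frac{2(v-2^{b-1})}{b+2}\le2\psi(v).
\]
In the middle step, the comparison of the first terms reduces by (a) to $(4-b)2^{b-1}\le b+2$.
\end{proof}

Write $\partial\mathcal H$ for the edge boundary of $\mathcal H\subseteq2^{[n]}$ in the discrete cube.

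\begin{theorem}[Ellis, Keller and Lifshitz \cite{EKL}]\label{thm:ekl}
There is an absolute constant $C$ with the following property. For every $\mathcal H\subseteq2^{[n]}$ with $u$ members, some image $\mathcal G$ of $\R(u)$ under an automorphism of the cube satisfies $|\mathcal H\triangle\mathcal G|\le C(|\partial\mathcal H|-|\partial\R(u)|)$.
\end{theorem}

\begin{lemma}\label{lem:stab}
There is an absolute constant $C_0$ with the following property. Let $a\ge2$, and let $x$ be a vertex of degree $u>2^{a-2}$ in a hereditary family $\F$, with $\omega(x)\le W(u)+\eta$. Put
\[
\kappa=(2^{a-1}-u)_++C_0\eta\log^2(4u).
\]
Then there is an $a$-set $Q\ni x$ such that $\F$ misses at most $\kappa$ of the subsets of $Q$ containing $x$, and at most $2\kappa$ subsets of $Q$ in total.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the link of $x$, on a ground set of size $n\ge a-1$. Let $h_l$ and $r_l$ count the members of size at most $l$ in $\mathcal H$ and $\R(u)$. Theorem~\ref{thm:katona} gives $h_l\ge r_l$, and both equal $u$ for $l\ge\log u$. Therefore
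\[
\eta\ge\sum_{l\ge0}\frac{h_l-r_l}{(l+1)(l+2)}\ge\frac1{\log^2(4u)}\Big(\sum_{R\in\R(u)}|R|-\sum_{H\in\mathcal H}|H|\Big).
\]
By heredity, $|\partial\mathcal H|=nu-2\sum_{H\in\mathcal H}|H|$, and likewise for $\R(u)$.

The family $\R(u)$ misses $(2^{a-1}-u)_+$ points of $2^{[a-1]}$. So by Theorem~\ref{thm:ekl}, with $C_0=2C$, the link misses at most $\kappa$ points of some subcube $\{A\cup S:S\subseteq Q'\}$, where $|Q'|=a-1$ and $A\cap Q'=\emptyset$. By heredity it misses at most $\kappa$ subsets of $Q'$. Take $Q=Q'\cup\{x\}$. The last assertion holds because $S\notin\F$ implies $S\cup\{x\}\notin\F$.
\end{proof}

\subsection{The weight of a $d$-set}
Fix $k\ge0$. For a hereditary family $\N$ on a $d$-set, define
\[
D(x)=(|\N|-k-\deg_\N(x))_+,\qquad
\cost(\N)=\max\Big\{\sum_x\psi(D(x)),\ \min\Big\{1,\tfrac12\sum_xD(x)\Big\}\Big\}.
\]

\begin{lemma}\label{lem:pile}
Let $\F$ be hereditary with $\delta(\F)\ge2^{d-1}-k>0$, let $P$ be a set of $d$ vertices, and let $\N=\{P\setminus S:S\subseteq P,\ S\notin\F\}$. Then $\N$ is hereditary and
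\[
\sum_{x\in P}\omega(x)\ge2^d-1-|\N|+\cost(\N).
\]
\end{lemma}

\begin{proof}
Heredity is clear. The members of $\F$ inside $P$ contribute $2^d-1-|\N|$. Call a member \emph{external} if it meets $P$ but is not contained in $P$. By \eqref{eq:dual}, each $x\in P$ lies in at least $D(x)$ external members.

Order the vertices outside $P$. Group the external members containing $x$ by their first vertex $y$ outside $P$. After removing $x$ and $y$, each group is hereditary. By Theorem~\ref{thm:katona} and the subadditivity of $\psi$, these members contribute at least $\psi(D(x))$ to $\omega(x)$.

It remains to show that the external members contribute at least $1$ when $\sum_xD(x)\ge2$. Each external pair contributes $\frac12$. If there were at most one such pair, heredity would exclude any other external member, and then $\sum_xD(x)\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}
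Let $d\ge6$, $k=d-1$, $\delta=2^{d-1}-k$ and $B=(2^d-d-\frac12)/d$. Let $\F$ be hereditary with $\delta(\F)\ge\delta$. We show that the average weight is at least $B$. Call $x$ \emph{light} if $\omega(x)<B$.

\subsection{Light vertices}
The members of $\R(k)$ have size at most $\lfloor\log k\rfloor$ and total size at most $\frac12k\log k$. So Lemma~\ref{lem:W}(a) gives
\begin{equation}\label{eq:sixth}
B-W(\delta)=\sum_{R\in\R(k)}\frac{|R|}{d(d-|R|)}-\frac1{2d}\le\frac{k\log k}{2d(d-\lfloor\log k\rfloor)}-\frac1{2d}\le\frac16 .
\end{equation}
The last step is equivalent to $3k\log k\le(d+3)(d-\lfloor\log k\rfloor)$. This is checked directly for $6\le d\le15$, and follows from $\log k\le d/4$ for $d\ge16$.

As observed in \cite{PS}, if $|N(x)|>d$ then $\omega(x)\ge W(\delta)+\frac16$. To see this, apply Theorem~\ref{thm:katona} to the link with $f(1)=\frac13$ and $f(l)=1/(l+1)$ for $l\ne1$. The link has at least $d$ singletons, while $\R(\delta)$ has $d-1$. Hence every light vertex satisfies $|N(x)|=d$ and $\omega(x)\ge B-\frac16$.

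In this section a \emph{pile} is a set $P=N(x)$ with $x$ light. The family $\F$ misses at most $k$ subsets of $P$ containing $x$, and so at most $2k$ subsets of $P$. Since $k<2^{d-3}$, every triple in $P$ containing $x$ belongs to $\F$. Thus $P\subseteq N(v)$ for all $v\in P$, and each light vertex lies in exactly one pile.

\subsection{Intersecting piles}
Let $v$ lie in exactly $p\ge2$ piles $N(x_1),\dots,N(x_p)$, where the $x_h$ are light. Put $u=2^{d-2}-k$. For each $h$, at least $u$ members contain $v$ and $x_h$, and these contain no other $x_{h'}$. Removing $x_1$ from those that contain it, we find at least $u$ members containing $v$ and no $x_h$. Theorem~\ref{thm:katona} now gives
\[
\omega(v)\ge W(u)+p\psi(u)=W(2u)+(p-1)\psi(u).
\]

We claim that $\omega(v)-B\ge pk/6$. For $d=6$ this follows from $W(11)=\frac{59}{12}$, $\psi(11)=\frac{197}{60}$ and $B=\frac{115}{12}$. Let $d\ge7$. The members of $\R(2k)$ have size at most $d-3$, so \eqref{eq:sixth} and Lemma~\ref{lem:W}(a) give $W(2u)\ge B-\frac16-\frac k3$. Moreover,
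\[
\psi(u)\ge\psi(2^{d-3})=\frac{(d-3)2^{d-2}+1}{(d-2)(d-1)}\ge\frac16+\frac{2k}3,
\]
and the claim follows.

So $v$ can give $k/6$ to each pile containing it. A pile that meets another pile has at most $k$ light vertices, and this amount raises them all to weight $B$.

\subsection{Isolated piles}
It remains to treat a pile $P$ that meets no other pile. Define $\N$ as in Lemma~\ref{lem:pile}, and write $|\N|=k+\ell$, so that $\ell\le d-1$. It suffices to prove $\sum_x\psi(D(x))\ge\ell-\frac12$, and we may assume $\ell\ge1$.

Choose $\alpha,\beta>0$ such that $W(g)\ge\alpha g$ and $\psi(g)\ge\beta g$ for $0\le g\le\ell$. Summing the weights in $\N$ gives $d+\ell-2\ge\alpha\sum_x\min\{\deg_\N(x),\ell\}$. Hence
\begin{equation}\label{eq:ab}
\sum_x\psi(D(x))\ge\beta\Big(d\ell-\frac{d+\ell-2}\alpha\Big).
\end{equation}
Our choices below satisfy $\alpha\ell\ge1$, so it is enough to evaluate the right side at $d=\max\{6,\ell+1\}$.

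For $\ell\le6$ we may take $\alpha=W(\ell)/\ell$ and $\beta=\psi(\ell)/\ell$, and the following table completes the check.
\[
\begin{array}{c|cccccc}
\ell&1&2&3&4&5&6\\\hline
W(\ell)&1&3/2&2&7/3&17/6&19/6\\
\psi(\ell)&1/2&5/6&7/6&17/12&7/4&2\\
\text{right side of \eqref{eq:ab}}&1/2&5/3&35/12&51/14&84/17&134/19
\end{array}
\]
For $\ell\ge7$ take $1/\alpha=1+\frac12\log\ell$ and $1/\beta=2+\frac12\log\ell$. The required inequality becomes $4(\ell-1)(\ell-2)\ge3(2\ell-1)\log\ell$, which holds for all $\ell\ge7$. \qed

\section{Proof of Theorem~\ref{thm:asym}}
Let $j=s+1$ and choose $a$ with $2^{a-1}<2j\le2^a$. Consider $\R(2j)\subseteq2^{[a]}$. By heredity and \eqref{eq:digit}, the vertex $y$ has degree $j-D_y$ with $0\le D_y\le2^{y-2}$.

The link of $y$ is an initial segment of the colexicographic order on the other vertices. Summing weights therefore gives $2j-1=\sum_yW(j-D_y)$. By Lemma~\ref{lem:glue},
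\begin{equation}\label{eq:asym}
a\big(m(s)-W(j)\big)\le\sum_{y:\,D_y>0}\Big(m(D_y-1)-\big(W(j)-W(j-D_y)\big)\Big).
\end{equation}

We have $m(2^b-1)\le2^{b+1}/(b+1)$. Expanding $D_y$ in binary and using the subadditivity in Lemma~\ref{lem:glue}, we obtain
\[
m(D_y-1)\le\frac{2D_y}a+\sum_{b=0}^{y}\frac{2^{b+1}(a-b)}{a(b+1)}.
\]
On the other hand, Lemma~\ref{lem:W}(d) gives
\[
W(j)-W(j-D_y)\ge\frac{2D_y}{2a+2-\log D_y}\ge\frac{2D_y}a-\frac{2D_y(a+2-\log D_y)}{a^2}\ge\frac{2D_y}a-\frac{2^{y-1}(a+4-y)}{a^2}.
\]
The terms $2D_y/a$ cancel. Since $1/(b+1)\le(a-b+1)/a$, the right side of \eqref{eq:asym} is at most
\[
\frac1{a^2}\sum_{b=0}^a2^{b+1}(a-b+1)^3+\frac1{a^2}\sum_{y=1}^a2^{y-1}(a+4-y)=O(2^a/a^2).
\]
Dividing by $a$ gives the upper bound. The lower bound is Frankl's. \qed

\section{Reducing to a problem on $d$ points}

\begin{theorem}\label{thm:red}
Let $d$ be sufficiently large and $0\le k\le2^{2d/3}$. Suppose that $|\N|-\cost(\N)\le T$ for every hereditary $\N\subseteq2^{[d]}$ with $|\N|\le d^2k$. Then
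\[
m(2^{d-1}-k-1)\ge\frac{2^d-1-T}d .
\]
\end{theorem}

\begin{proof}
The empty family shows that $T\ge0$, so $B:=(2^d-1-T)/d\le W(2^{d-1})$. Let $\F$ be hereditary with $\delta(\F)\ge2^{d-1}-k$. Deleting all members of size greater than $d$ preserves this condition, so we assume that there are none. We must show that the average weight is at least $B$.

Call $x$ \emph{light} if $\omega(x)<B$. Here a \emph{pile} is a $d$-set with at most $d^2k$ subsets outside $\F$. It is \emph{isolated} if it meets no other pile.

By Lemma~\ref{lem:W}(a), every vertex has $\omega(x)\ge W(\deg x)\ge W(2^{d-1})-3k/d$. So a light vertex satisfies
\[
\deg x<2^{d-1},\qquad \omega(x)\ge B-3k/d,\qquad \omega(x)\le W(\deg x)+3k/d.
\]
By Lemma~\ref{lem:stab}, it lies in a $d$-set with $O(dk)$ subsets outside $\F$. Thus every light vertex lies in a pile. By Lemma~\ref{lem:pile} and the hypothesis, each isolated pile has average weight at least $B$.

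Let $v$ lie in two distinct piles $P$ and $P'$. Count the members inside $P$ that contain $v$, and the members inside $P'$ that contain $v$ and a fixed vertex of $P'\setminus P$. This gives
\[
\deg v\ge2^{d-1}+2^{d-2}-2d^2k\ge2^{d-1}+2^{d-3}.
\]
Hence $\omega(v)\ge W(2^{d-1})+\psi(2^{d-3})\ge\frac98B$, and so $\omega(v)-B\ge\omega(v)/9$.

Each light vertex $x$ outside the isolated piles lies in a pile containing such a vertex $v$. Transfer $3k/d$ from $v$ to $x$. The vertices $x$ and $v$ lie together in at least $2^{d-3}$ members. If $q$ vertices receive weight from $v$, then
\[
q2^{d-3}\le d\deg v\le d^2\omega(v).
\]
So $v$ loses at most $3kd\,\omega(v)/2^{d-3}<\omega(v)/9$. After these transfers, every vertex outside the isolated piles has weight at least $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Deleting sets evenly}
The next proof combines Lemma~\ref{lem:avg} with the standard exponential potential of the multiplicative weights method \cite{AHK}.

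\begin{lemma}\label{lem:trim}
Let $\N\subseteq2^{[d]}$ be hereditary with $\delta(\N)\ge\ell$, and let $1\le i<\ell$. Then we can delete
\[
r=\left\lfloor\frac{(i+1)\,d^{\,i/(i+1)}}{6\log(4\ell)}\right\rfloor
\]
members so that the remaining family is hereditary and has minimum degree at least $\ell-i$.
\end{lemma}

\begin{proof}
Put $t=|\N|$ and $\beta=2d^{1/(i+1)}$. Since $t\ge dW(\ell)\ge2d\ell/\log(4\ell)$, we have
\[
r\le\frac{(i+1)t}{6\ell\beta}\le\frac t2.
\]
We delete maximal members one at a time and track $\Phi=\sum_x\beta^{(\ell-\deg x)_+}$, with degrees taken in the current family. Initially $\Phi=d$.

At each step put $y(x)=\beta^{\ell-\deg x}$ if $\deg x\le\ell$, and $y(x)=0$ otherwise. At least $t/2$ members remain, so Lemma~\ref{lem:avg} gives a maximal member $M$ with $\sum_{x\in M}y(x)\le4\ell\Phi/t$. Deleting $M$ increases $\Phi$ by $(\beta-1)\sum_{x\in M}y(x)$. After $r$ steps,
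\[
\Phi\le d\exp(4\ell\beta r/t)\le d\exp\big(2(i+1)/3\big)<2^{i+1}d=\beta^{i+1}.
\]
Hence every degree is at least $\ell-i$.
\end{proof}

\subsection{Completing the proof}
Let $k=c-1$, and let $j$ and $\gamma$ be as in Definition~\ref{def:gamma}. Adding members never lowers a degree. So by the maximality of $j$,
\begin{equation}\label{eq:max}
\text{no hereditary family on $[d]$ has at most $k+j+1$ members and minimum degree $\ge j+1$.}
\end{equation}
We apply Theorem~\ref{thm:red} with $T=k+\gamma$. Let $\N\subseteq2^{[d]}$ be hereditary with $|\N|=k+\ell\le d^2k$, so that $D(x)=(\ell-\deg x)_+$. We must show $\cost(\N)\ge\ell-\gamma$. This is trivial if $\ell\le j$.

Suppose that $\ell=j+1$. Then $\sum_xD(x)\ge1$ by \eqref{eq:max}. If the sum equals $1$, then $\gamma=j+\frac12$ and $\cost(\N)=\frac12$. Otherwise $\cost(\N)\ge1$. Both cases give the required bound.

Now let $\ell=j+1+i$ with $i\ge1$, and suppose for a contradiction that $\sum_x\psi(D(x))<i+1$. Lemma~\ref{lem:W}(c) implies $\psi(v)\ge\sqrt v/2$, so $D(x)\le4(i+1)^2$ for all $x$. Using (c) again,
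\[
\sum_xD(x)\le(i+1)\big(3+\log(i+1)\big)\le4(i+1)\log(i+1).
\]

If $\deg x<2^{d-1}$, we can raise the degree of $x$ by adding at most two sets. Indeed, take $S$ minimal among the non-members containing $x$, and add $S$ and $S\setminus\{x\}$; this preserves heredity. In this way we obtain a hereditary family with minimum degree at least $\ell$ and at most $k+\ell+8(i+1)\log(i+1)$ members.

Apply Lemma~\ref{lem:trim} to this family. For large $d$ we have $\log(4\ell)\le\sqrt d/54$, and so
\[
r+1\ge9(i+1)\,d^{\frac12-\frac1{i+1}}\ge9(i+1)\log(i+1).
\]
The last inequality is an equality for $i=1$. For $2\le i\le d$ it follows from $d^{1/6}\ge\log(d+1)$, and for $i>d$ from $\sqrt d/2\ge\log\ell$.

Thus $r\ge8(i+1)\log(i+1)+i$. The remaining family has minimum degree at least $j+1$ and at most $k+\ell-i=k+j+1$ members, contrary to \eqref{eq:max}. Theorem~\ref{thm:red} now gives the lower bound, and Construction~\ref{con} matches it. \qed

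\begin{proof}[Proof of Corollary~\ref{cor:table}]
Use $|\N|-1\ge\sum_xW(\deg x)$, where $W(0),\dots,W(4)$ equal $0,1,\frac32,2,\frac73$. It shows that $\gamma\ge\frac12,\,1,\,\frac32,\,2,\,\frac52,\,\frac72$ requires, respectively,
\[
c\ge d,\quad d+1,\quad \tfrac{3d-1}2,\quad \tfrac{3d}2,\quad 2d-\tfrac32,\quad \tfrac{7(d-1)}3 .
\]
The values in the table are attained by the following families, with further members added as needed: the empty family; $\emptyset$ with $d-1$ or $d$ singletons; and $\emptyset$ with all singletons and the edges of a maximum matching, a minimum edge cover, or a Hamilton cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:dual}}
By taking $\eps$ small, we may assume in both cases that $d$ is large and $j:=s+1\le2^{d/2-1}$. No constant below depends on $\eps$. Put
\[
t_0=d\,m(s)+1,\qquad k=t_0-j,\qquad L=\log(4j).
\]
Lemma~\ref{lem:W}(e) gives $k\le dj\le2^{2d/3}$. By \eqref{eq:dual}, the dual of a $(d,s)$-extremal family has $2^d-t_0$ members and minimum degree at least $2^{d-1}-k$. So it suffices to verify the hypothesis of Theorem~\ref{thm:red} with $T=t_0$.

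Suppose that it fails. Then there are an integer $i\ge1$ and a hereditary $\N\subseteq2^{[d]}$ with
\begin{equation}\label{eq:bad}
|\N|=t_0+i\le d^3j,\qquad\sum_x\psi(D(x))<i,\qquad D(x)=(j+i-\deg x)_+ .
\end{equation}
Degrees and weights refer to $\N$ throughout this section.

\subsection{Bounding $i$}
By Lemma~\ref{lem:W}(b), we have $\omega(x)\ge W(j+i)-2\psi(D(x))$. Summing over $x$ gives
\begin{equation}\label{eq:three}
W(j+i)-m(s)<3i/d .
\end{equation}
Put $\Delta=W(j+i)-W(j)$. We have $\log(j+i)\le d/2+3\log d$. If $i\ge j/L^2$, then also $\log\frac{j+i}i=O(\log d)$. In that case Lemma~\ref{lem:W}(d), with $a=\lceil\log(j+i)\rceil$, gives
\begin{equation}\label{eq:four}
\Delta\ge\frac{i}{d/4+O(\log d)}\ge\frac{3.5\,i}d .
\end{equation}

If $j$ is a power of two, then $m(s)=W(j)$. Moreover \eqref{eq:four} holds for $i\le j$ as well, since then $\Delta=\psi(i)\ge i/(2+d/4)$. This contradicts \eqref{eq:three} and proves case (ii). From now on we are in case (i).

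\begin{claim}\label{cl:i}
There is an absolute constant $K$ with $i\le Kj/L^2$.
\end{claim}

\begin{proof}
Let $K$ be a large integer and suppose that $i>Kj/L^2$. Lemma~\ref{lem:W}(d), with $v=\lceil Kj/L^2\rceil\le Kj$, gives
\[
\Delta\ge\frac K{1+\log K}\cdot\frac j{L^3}.
\]
By Theorem~\ref{thm:asym}, this is at least $10(m(s)-W(j))$ when $K$ is large. So $W(j+i)-m(s)\ge0.9\Delta>3i/d$ by \eqref{eq:four}, contradicting \eqref{eq:three}.
\end{proof}

\subsection{Deleting three sets at a time}
Call a vertex \emph{tight} if its degree is less than $j+3i$.

\begin{lemma}\label{lem:rounds}
We can delete $3i$ sets from $\N$, in $i$ rounds of three, such that each set is maximal when it is deleted and no tight vertex lies in two sets of the same round.
\end{lemma}

We first deduce the theorem. The remaining family is hereditary and has $t_0-2i$ members. A tight vertex loses at most $i$ in degree, so it retains at least $j-D(x)$. Every other vertex retains at least $j$. Lemmas~\ref{lem:glue} and~\ref{lem:W}(e), together with \eqref{eq:bad}, yield the contradiction
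\[
d\,m(s)\le t_0-2i-1+2\sum_x\psi(D(x))<t_0-1=d\,m(s).
\]

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
Let $K'$ be a sufficiently large constant.

\medskip\noindent\emph{Case 1: $d\ge K'L^2$.}
By Claim~\ref{cl:i}, at each stage the current family has at least $dW(j)-2Kj\ge dj/(2L)$ members. A tight vertex has degree $O(j)$, so each member containing it has size $O(L)$.

Let $Z$ be the set of tight vertices in the sets already deleted in the current round. Then $|Z|=O(L)$. Lemma~\ref{lem:avg}, applied to the indicator function of $Z$, gives a maximal member $M$ with $|M\cap Z|=O(L^2/d)$. For large $K'$ this is less than $1$, and we delete $M$.

\medskip\noindent\emph{Case 2: $d<K'L^2$.}
Now $j\to\infty$ as $d\to\infty$, and $i=O(j/L^2)=o(j)$. By Lemma~\ref{lem:W}(c), every vertex has
\[
D(x)\le i\big(2+\tfrac12\log(j+i)\big)=o(j).
\]
Write $j=\lambda U$ with $U=2^{a-1}$ and $0.9\le\lambda<1.8$, and put $\rho=\min\{\lambda,1\}$. Note that
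\begin{equation}\label{eq:rho}
2\rho\ge\lambda+0.2\qquad\text{and}\qquad4\rho-2\ge\lambda+0.2 .
\end{equation}

Put $g(x)=\omega(x)-W(\min\{\deg x,j\})\ge0$. Since $W(\min\{\deg x,j\})\ge W(j)-2\psi(D(x))$, Theorem~\ref{thm:asym} and Claim~\ref{cl:i} give
\[
\sum_xg(x)\le d\big(m(s)-W(j)\big)+3i=O(dj/L^3).
\]
Fix a small absolute constant $\theta>0$, and call $x$ \emph{typical} if $g(x)\le\theta j/L^2$. At least $d(1-C_1/L)$ vertices are typical, for an absolute constant $C_1$.

By Lemma~\ref{lem:W}(d), a typical vertex has degree $(1+o(1))j$. If $\theta$ is small enough, Lemma~\ref{lem:stab} gives for each typical $x$ an $a$-set $Q(x)\ni x$ with the following property. The family $\N$ misses at most $(1.01-\rho)U$ subsets of $Q(x)$ containing $x$, and at most twice as many subsets of $Q(x)$ in total. We make three observations about these sets.

\smallskip
(1) \emph{Let $\N'\subseteq\N$ be hereditary with $|\N\setminus\N'|\le3i$. Then $Q(x)$ contains a maximal member of $\N'$.}

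Otherwise each $S\in\N'$ with $x\in S\subseteq Q(x)$ extends to a member $S\cup\{y\}\in\N'$ with $y\notin Q(x)$. There are at least $(\rho-0.01)U-3i$ such sets $S$. By \eqref{eq:rho}, we get $\deg x\ge j+0.18U-6i$, a contradiction.

\smallskip
(2) \emph{If $Q(x)$ and $Q(x')$ share a tight vertex $v$, then $|Q(x)\cap Q(x')|\ge a-2$.}

The vertex $v$ lies in at least $(2\rho-1.02)U$ members inside each of the two sets. If their intersection has at most $a-3$ elements, then at most $U/8$ members are counted twice. By \eqref{eq:rho}, we get $\deg v\ge j+0.035U>j+3i$, a contradiction.

\smallskip
(3) \emph{For each typical $x$, there are at most $48$ typical vertices $x'\notin Q(x)$ such that $Q(x')$ shares a tight vertex with $Q(x)$.}

Fix three tight vertices of $Q(x)$, or all of them if there are fewer. By (2), each such $Q(x')$ contains one of these, say $v$. There are at least $U/4$ sets $S\cup\{x'\}$ with $v\in S\subseteq Q(x)\cap Q(x')$. At most $0.11U$ of them are missing, so at least $U/8$ belong to $\N$. Different vertices $x'$ give different sets, and $\deg v<2U$. So each $v$ accounts for at most $16$ vertices $x'$.

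\smallskip
Finally, $a\le L$ and $d\ge2\log j+2\log(1/\eps)\ge2a-4+2\log(1/\eps)$. The number of typical vertices is therefore at least
\[
d(1-C_1/L)\ge2a-4-2C_1+\log(1/\eps)>2(a+48),
\]
provided that $\eps$ is small enough. By (3), we can greedily choose typical vertices $x_1,x_2,x_3$ such that no two of the sets $Q(x_h)$ share a tight vertex. In each round, use (1) to delete one maximal member inside each of these three sets.
\end{proof}

This completes the proof of Theorem~\ref{thm:dual}.

\section{Concluding remarks}
We have not answered Question~\ref{q} in full. Apart from small $d$, the remaining cases are those in which $\eps2^{d/2}<s+1\le2^{d/2-1}$ and $s+1$ is not a power of two. There the family $\N$ may have room for only two sets $Q(x)$. Deleting two sets per round would require the inequality $m(v-1)\le\psi(v)$, which is false.

Theorem~\ref{thm:main} expresses the answer through a finite problem, and we have no closed formula for $\gamma(d,c)$ in general. We also do not know the largest range of $c$ in which the theorem holds.

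It does not hold for all $c\le2^{d-2}$. Take $c=2^{d-3}+1$ and $s=2^{d-1}-c$. Theorem~\ref{thm:asym} and Lemma~\ref{lem:W}(a) give $d\,m(s)=2s(1+O(1/d))$. If the formula held, Construction~\ref{con} would provide a hereditary family $\F\subseteq2^{[d]}$ with minimum degree at least $s$ and $2s(1+O(1/d))$ members. This family would have density $\frac34+o(1)$, and only $|\F|-2\deg x=O(2^d/d)$ boundary edges in each direction $x$. However, by the theorem of Kahn, Kalai and Linial \cite{KKL}, a family whose density is bounded away from $0$ and $1$ has $\Omega(2^d\log d/d)$ boundary edges in some direction. It would be interesting to locate the point at which the formula of Theorem~\ref{thm:main} first fails.

\end{document}
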